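# Classification, regularity and long-time behavior of multiple high-order pole solutions of the nonlocal mKdV equation with nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real reflectionless solutions of the focusing and defocusing nonlocal modified Korteweg–de Vries (mKdV) equation with nonzero limits at infinity. The number and orders of the poles are arbitrary, and the two limits may differ in modulus. The nonlocal reduction leaves only one sign free at each pole, whatever its order. We give explicit conditions on the poles and signs under which the solution is smooth and bounded on the whole plane. For the defocusing equation these conditions are also necessary when different wave groups have different velocities. The same holds for the focusing equation if the imaginary eigenvalues occur in opposite pairs. Finally, for distinct velocities, we resolve the solutions satisfying these conditions into elementary waves on logarithmic curves, with an error $O(|t|^{-1}\log|t|)$ uniform in $x$.

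## 1. Introduction

The mKdV equation $q_t\pm6q^2q_x+q_{xxx}=0$ is a classical reduction of the AKNS hierarchy [1]. Ablowitz and Musslimani found that this hierarchy also has nonlocal reductions [2, 3]. One of them is
$$q_t(x,t)-6\sigma q(x,t)q(-x,-t)q_x(x,t)+q_{xxx}(x,t)=0,\tag{1.1}$$
called defocusing for $\sigma=1$ and focusing for $\sigma=-1$. We study its real solutions with
$$\lim_{x\to\pm\infty}q(x,t)=q_\pm\neq0.\tag{1.2}$$

Ji and Zhu [4] solved the focusing equation on the zero background. For $|q_+|=|q_-|$, Zhang and Yan [5] developed the inverse scattering transform. They obtained the theta condition, the constraint $b^2=-\sigma$ on the norming constant of a simple pole, and the absence of reflectionless potentials when $\sigma=1$ and $q_+=-q_-$. Zhou and Fan [6] studied long-time asymptotics on such backgrounds.

The closest work to ours is that of Zhang, Tian and Yang [7]. They derive determinant formulas from a Riemann–Hilbert (RH) problem for one high-order pole and, in the focusing case, for several. The Laurent coefficients at the poles remain free parameters there. Thus [7] does not decide which choices solve (1.1), or which solutions are regular. Regularity is a real issue, since singular solutions occur on zero and step-like backgrounds [8, 9].

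We address both questions for poles of all orders.

- Theorem 4.1 characterizes the data that solve (1.1), for both signs of $\sigma$ and without assuming $|q_+|=|q_-|$.
- Theorem 6.2 gives the regularity criterion. It yields smooth solutions with poles of any order. It also shows that, for $|q_+|=|q_-|$, the single-pole configuration of [7] is never smooth when the order exceeds one.
- Theorem 7.1 gives uniform long-time asymptotics with explicit phases.

We use the standard dressing argument [10], and Lemma 6.1 adapts the idea of Zhou's vanishing lemma [11]. Logarithmic splitting of multiple poles is known for local equations on the zero background, from Wadati and Ohkuma [12], Olmedilla [13] and, for all orders, Schiebold [14].

Sections 2 and 3 set up and solve the RH problem, and Section 4 imposes the reduction. Section 5 expands the determinant for large time. Sections 6 and 7 treat regularity and asymptotics. Section 8 lists the cases left open.

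## 2. Scattering data

### 2.1. Lax pair and uniformization

The system
$$q_t-6qrq_x+q_{xxx}=0,\qquad r_t-6qrr_x+r_{xxx}=0\tag{2.1}$$
is the compatibility condition of $\Phi_x=X\Phi$ and $\Phi_t=T\Phi$, where
$$X=ik\sigma_3+Q,\quad T=(4k^2+2qr)X-2ik\sigma_3Q_x+[Q_x,Q]-Q_{xx},\quad Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix}.$$
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Equation (1.1) is the reduction
$$r(x,t)=\sigma q(-x,-t).\tag{2.2}$$

Put $r_-=\sigma q_+$, $\kappa=q_-r_-$ and $\nu=\operatorname{sgn}\kappa$. The product $qr$ tends to $\kappa$ at both ends even if $|q_+|\ne|q_-|$, so one uniformization serves both:
$$k=\tfrac12(z+\kappa/z),\qquad\lambda=\tfrac12(z-\kappa/z),\qquad\theta=\lambda\,[x+(4k^2+2\kappa)t].$$

Let $D^+=\{\operatorname{Im}\lambda>0\}$. The map $z\mapsto\hat z=\kappa/z$ fixes $k$ and reverses $\lambda$, so $k$ is a coordinate on $D^+$. The maps $z\mapsto-\bar z$ and $z\mapsto z^\flat=-\kappa/z$ preserve $D^+$. They send $(k,\lambda)$ to $(-\bar k,-\bar\lambda)$ and $(-k,\lambda)$, respectively.

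In $D^+$, $k$ is imaginary exactly when $z$ is. Real values of $k$ occur only for $\kappa>0$, and then $k^2<\kappa$, $|z|^2=\kappa$ and $\operatorname{Im}z>0$.

### 2.2. Discrete spectrum

Fix finitely many distinct eigenvalues $z_j\in D^+$ with orders $m_j$, and let $N=\sum m_j$. A subscript $j$ denotes evaluation at $z_j$. We also call $k_j$ an eigenvalue. Set
$$s(z)=\prod_j\Big(\frac{z-z_j}{z-\hat z_j}\Big)^{m_j},\qquad C(z)=\frac{b(z)}{s(z)},\qquad\chi(z)=\frac{\kappa}{z^2},$$
where $b$ is holomorphic and nonzero near each $z_j$. Only the principal parts of $C$ matter. Their $N$ coefficients correspond to the Laurent coefficients in [7].

## 3. Riemann–Hilbert problem

Without reflection, the problem of [5, 7], together with its symmetry under $z\mapsto\hat z$, takes the following form. We use it as the definition of reflectionless solutions for all $q_\pm$.

**RH problem 3.1.** Find a $2\times2$ matrix $M=(M_1,M_2)$, rational in $z$, such that:

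1. its poles lie among $0,z_j,\hat z_j$, and $M(\infty)=I$;
2. $M_1(z)=-\dfrac{ir_-}{z}M_2(\hat z)$, or equivalently $M_2(z)=\dfrac{iq_-}{z}M_1(\hat z)$;
3. $M_2$ and $M_1-Ce^{-2i\theta}M_2$ are regular at each $z_j$.

The potentials are $q=-i\lim_{z\to\infty}zM_{12}$ and $r=i\lim_{z\to\infty}zM_{21}$.

Define
$$\langle f\rangle=\sum_j\operatorname*{Res}_{\zeta=z_j}iq_-Ce^{-2i\theta}f,\qquad(K_nf)(z)=\Big\langle\frac{\chi(\zeta)^nf(\zeta)}{z\zeta-\kappa}\Big\rangle .$$
The operator $K_n$ acts on the Taylor coefficients of order less than $m_j$ at the points $z_j$. It is the $N\times N$ matrix
$$(K_n)_{(j,p),(j',p')}=\operatorname*{Res}_{\zeta=z_{j'}}\frac{iq_-Ce^{-2i\theta}\chi^n(-\zeta)^p(\zeta-z_{j'})^{p'}}{(z_j\zeta-\kappa)^{p+1}},\qquad0\le p<m_j,\quad0\le p'<m_{j'}.$$
The functions $\tau_n=\det(I+K_n)$ are entire in $(x,t)$.

**Lemma 3.2.** *Where $\tau_0\ne0$, the RH problem has a unique solution. Its potentials solve (2.1), and*
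$$q=q_-\frac{\tau_1}{\tau_0},\qquad r=r_-\frac{\tau_{-1}}{\tau_0},\qquad qr=\kappa-\partial_x^2\log\tau_0.\tag{3.1}$$
*The pair $(q,r)$ tends to $(q_-,r_-)$ as $x\to-\infty$. It determines the eigenvalues and the principal parts of $C$.*

*Proof.* Write $K=K_0$. Expanding $M_1$ in partial fractions and using condition 2 shows that the problem is equivalent to
$$M_2+KM_2=(iq_-/z,\ 1)^T.\tag{3.2}$$
This gives existence and uniqueness, as well as
$$q=q_-\big(1-\langle\zeta^{-1}(I+K)^{-1}z^{-1}\rangle\big),\qquad r=r_-\big(1+\kappa^{-1}\langle(I+K)^{-1}1\rangle\big).$$
The first two formulas in (3.1) follow from the determinant formula for rank-one perturbations, because
$$\frac1{z\zeta-\kappa}-\frac1{z\zeta}=\frac{\kappa}{z\zeta(z\zeta-\kappa)},\qquad\frac1{z\zeta-\kappa}+\frac1\kappa=\frac{z\zeta}{\kappa(z\zeta-\kappa)}.$$
These kernels are conjugate to those of $K_1$ and $K_{-1}$ under multiplication by $z^{\pm1}$.

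The only pole of $\det M$ is $0$, and $\det M(z)=-\kappa z^{-2}\det M(\hat z)$. Hence $\det M=1-\kappa/z^2$. Put $\Psi=Me^{i\theta\sigma_3}$. The rational matrices $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are invariant under $z\mapsto\hat z$, and regular at $z_j$ by condition 3. Invariance excludes simple poles at $z=\pm\sqrt\kappa$. So both matrices are polynomials in $k$.

Expansion at infinity gives $\Psi_x\Psi^{-1}=X$. Since $\lambda(4k^2+2\kappa)=4k^3+O(k^{-1})$, the matrix $\Psi_t\Psi^{-1}$ is the polynomial part of $4ik^3R$, where $R=M\sigma_3M^{-1}=\sigma_3+\sum_{p\ge1} R_pk^{-p}$. The identities $R_x=[X,R]$ and $R^2=I$ give
$$R_1=-iQ,\qquad2R_2=qr\sigma_3-\sigma_3Q_x,\qquad4iR_3=2qrQ+[Q_x,Q]-Q_{xx}.$$
Thus $\Psi_t\Psi^{-1}=T$, and (2.1) holds.

Next, $K_x=-2iK\lambda$, and $K\lambda+\lambda K$ has kernel $\frac12(z^{-1}+\zeta^{-1})$. Using $\langle fKg\rangle=\langle gKf\rangle$, we find
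$$\partial_x\log\tau_0=-i\operatorname{tr}\big[(I+K)^{-1}(K\lambda+\lambda K)\big]=-i\langle M_{22}/\zeta\rangle=i\lim_{z\to\infty}z(M_{22}-1).$$
The equation $\partial_xM_{22}=rM_{12}-i\kappa M_{22}/z$ now gives the last formula in (3.1).

As $x\to-\infty$ we have $K_n\to0$, which gives the limits. For $z\in D^+\setminus\{z_j\}$, the function $\Psi_1e^{i\theta}$ is unbounded there. So $\Psi_2$ is the only solution of $\Phi_x=X\Phi$ near $-\infty$ with $\Phi e^{i\theta}\to(iq_-/z,1)^T$. Hence $(q,r)$ determines $M$. Since $M_{22}(z_j)\to1$, condition 3 recovers the data. ∎

By (3.1), a real zero of $\tau_0$ is a double pole of $qr$ in $x$. Under (2.2), therefore, $q$ is smooth on $\mathbb R^2$ if and only if $\tau_0$ has no real zero.

## 4. Multiple high-order pole solutions

We compute how reflection acts on the data. Let $\Lambda=\begin{pmatrix}0&1\\-\sigma&0\end{pmatrix}$ and
$$\widetilde M_1=s^{-1}\Lambda M_2(-x,-t),\qquad\widetilde M_2=-\sigma s\Lambda M_1(-x,-t).$$
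Condition 1 holds for $\widetilde M$. Since $s(z)s(\hat z)=s(0)$, condition 2 holds with the same $\kappa$ and with $\tilde r_-=\sigma q_-/s(0)$. At $z_j$ the column $\widetilde M_2$ is regular, and condition 3 at $(-x,-t)$ gives
$$\widetilde M_1=b^{-1}e^{-2i\theta}\Lambda M_1(-x,-t)+O(1)=-\frac{\sigma}{bs}e^{-2i\theta}\widetilde M_2+O(1).$$
So $\widetilde M$ solves RH problem 3.1 with
$$\tilde r_-=\sigma q_-/s(0),\qquad\tilde b=-\sigma/b.\tag{4.1}$$
Its potentials are $\tilde q=\sigma r(-x,-t)$ and $\tilde r=\sigma q(-x,-t)$.

Similarly, $\overline{M(-\bar z)}$ solves the problem with data $\overline{C(-\bar z)}$, and its potentials are $(\bar q,\bar r)$.

**Theorem 4.1.** *Let $N\ge1$. The function $q=q_-\tau_1/\tau_0$ is a nonconstant real solution of (1.1), away from its singularities, if and only if the following conditions hold.*

- **(R1)** $\prod_j(z_j^2/\kappa)^{m_j}=q_-/q_+$.
- **(R2)** $b(z)=b_j+O((z-z_j)^{m_j})$ *with* $b_j^2=-\sigma$, *for every $j$.*
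- **(R3)** *Each $-\bar z_j$ is an eigenvalue of order $m_j$ with constant $\bar b_j$.*

*In that case (1.2) and (2.2) hold, and different data give different solutions.*

*Proof.* If $q$ solves (1.1), subtracting (2.1) gives $qq_x\,(r-\sigma q(-x,-t))=0$. If $q$ is nonconstant, then $q_x\not\equiv0$, and analyticity gives (2.2).

By Lemma 3.2, (2.2) holds exactly when (4.1) leaves the data unchanged. This means $s(0)=q_-/q_+$ and $b^2=-\sigma+O((z-z_j)^{m_j})$. The first relation is (R1). The second is (R2), because one factor of $(b-\sqrt{-\sigma})(b+\sqrt{-\sigma})$ is nonzero at $z_j$. In the same way, $(q,r)$ is real exactly when (R3) holds.

Conversely, assume (R1)–(R3). Then $q$ is real and satisfies (2.2), hence (1.1). It is nonconstant, since a constant pair $(q,r)$ has $N=0$. Finally, $q(x,t)=\sigma r(-x,-t)\to q_+$ as $x\to+\infty$. ∎

For $\sigma=1$, (R2) and (R3) exclude imaginary eigenvalues, and (R1) then forces $q_+q_->0$. For either sign of $\sigma$, an admissible spectrum carries exactly $2^d$ solutions, where $d$ is the number of distinct eigenvalues with $\operatorname{Re}z_j\ge0$. This number does not depend on the orders.

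From now on we assume (R1)–(R3) and take $b\equiv b_j$ near $z_j$. We write $b[k_j]=b_j$ and $m[k_j]=m_j$, with $m[k]=0$ off the spectrum.

## 5. Expansion of the determinant

### 5.1. Weights and symmetries

Put
$$w(k)=\frac{iq_-C}{2\lambda^2},\quad\gamma_j=\lim_{k\to k_j}(k-k_j)^{m_j}w(k),\quad A(z,z')=\frac{\kappa(z-z')^2}{(zz'-\kappa)^2},\quad\alpha_j=\frac{\kappa}{4\lambda_j^4},$$
and $A_{jj'}=A(z_j,z_{j'})$. At a simple pole,
$$\gamma_j=\frac{iq_-b_j}{(z_j^2-\kappa)s'(z_j)}.$$
Direct calculation gives $A(z,z^\flat)=k^2/\kappa$. Also, $A$ is unchanged when either $z\mapsto z^\flat$ or $z\mapsto\hat z$ is applied to both arguments. By (R3),
$$\overline{w(-\bar k)}=-w(k).\tag{5.1}$$

Call the spectrum *symmetric* if $m[\bar k_j]=m_j$ for all $j$, or equivalently $m[-k_j]=m_j$. Comparing zeros and poles then gives $s(z^\flat)=s(0)s(z)$, so $s(0)=\pm1$. By (R1), $|q_+|=|q_-|$ and $r_-=\nu q_-$. Since $b[-k_j]=-\sigma b[\bar k_j]$, we obtain
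$$w(-k)=-c_jw(k)\ \text{ near }k_j,\qquad c_j=\nu\,b[\bar k_j]/b_j\in\{\pm1\}.\tag{5.2}$$

### 5.2. Leading terms

The Fredholm expansion, Cauchy's determinant and the identity $dz/(z^2-\kappa)=dk/(2\lambda^2)$ give
$$\tau_n=\sum_{L\ge0}\frac1{L!}\oint\!\cdots\!\oint\prod_{a<a'}A(\zeta_a,\zeta_{a'})\prod_{a=1}^L\big(\chi^nwe^{-2i\theta}\big)(\zeta_a)\frac{dk(\zeta_a)}{2\pi i}.$$
The contours are small circles around the eigenvalues. Let $U_{\mathbf l}$ be the part with $l_j$ variables on the circle around $k_j$.

In the local variable $u=k-k_j$, we have $A=(u-u')^2(\alpha_j+\cdots)$. Remove the squared Vandermonde factor and the powers $u^{-m_j}$. The residue then selects total degree $l_j(m_j-l_j)$ from a holomorphic function. In particular, only $l_j\le m_j$ contributes.

Each power of $x$ or $t$ comes with at least one power of $u$. Hence $U_{\mathbf l}$ is $\prod e^{-2il_j\theta_j}$ times a polynomial in $(x,t)$ of degree at most $\sum l_j(m_j-l_j)$. The homogeneous part of that degree is
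$$\prod_{j<j'}A_{jj'}^{l_jl_{j'}}\prod_j\Big[(\chi_j^n\gamma_j)^{l_j}(-\alpha_j)^{l_j(l_j-1)/2}(-2i\partial_k\theta_j)^{l_j(m_j-l_j)}\prod_{p=1}^{l_j}\frac{(p-1)!}{(m_j-p)!}\Big].\tag{5.3}$$
Here we used Andréief's identity and
$$\det\Big[\frac{\eta^{m-1-a-a'}}{(m-1-a-a')!}\Big]_{a,a'=0}^{l-1}=(-1)^{l(l-1)/2}\eta^{l(m-l)}\prod_{p=1}^l\frac{(p-1)!}{(m-p)!}.$$
To verify this, remove the powers of $\eta$ and take $1/(m-1-a)!$ out of row $a$. A Vandermonde determinant in the numbers $m-1-a$ remains.

In particular,
$$|U_{\mathbf l}|\le\mathrm{const}\prod_jB_j(l_j),\qquad B_j(p)=(1+|x|+|t|)^{p(m_j-p)}|e^{-2i\theta_j}|^p.\tag{5.4}$$

### 5.3. Wave groups

A *group* $G$ consists of the eigenvalues among $\pm k_j,\pm\bar k_j$. Its members share the quantities
$$\mu_G=\operatorname{Im}\lambda_j,\qquad v_G=4\mu_G^2-12(\operatorname{Re}\lambda_j)^2-6\kappa,\qquad|e^{-2i\theta_j}|=e^{2\mu_G(x-v_Gt)}.$$
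The spectrum is *nonresonant* if different groups have different velocities $v_G$.

Fix $G$. Let $m$ be its largest order and $G'$ the set of its members of order $m$. If $G=\{0\}$, assume $m=1$. Take $1\le l\le m$, with $l=1$ if $G'\neq G$.

Define $\ell_j=l-1$ on $G$. On any other group $H$, let $\ell_j=m_j$ if $(v_G-v_H)t>0$, and $\ell_j=0$ otherwise. For $j\in G'$ set
$$e_j=\gamma_j(-\alpha_j)^{l-1}\frac{(l-1)!}{(m-l)!}(\eta_jt)^{m+1-2l}e^{-2i\theta_j}\prod_{j'\ne j}A_{jj'}^{\ell_{j'}},\tag{5.5}$$
where $0^0=1$ and
$$\eta_j=-2i\frac{k_j}{\lambda_j}(v_G+12\lambda_j^2+6\kappa)=-16i\mu_G\frac{k_j}{\lambda_j}(3i\operatorname{Re}\lambda_j-\mu_G).$$
Note that $\eta_j\ne0$ for $k_j\ne0$. Thus $|e_j|$ is comparable to
$$\epsilon=\epsilon_{G,l}=|t|^{m+1-2l}e^{2\mu_G(x-v_Gt)}.$$

By (5.1), the amplitude at $-\bar k_j$ is $\bar e_j$. For a symmetric spectrum, (5.2) shows that the amplitude at $-k_j$ is $c_je_j$. In both cases the factor $(-1)^{m+1}$ from $\gamma_j$ cancels the one from $\eta_j^{m+1-2l}$.

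Finally, let
$$\Delta(e)=\sum_{S\subset G'}\prod_{j\in S}e_j\prod_{\{j,j'\}\subset S}A_{jj'}=\det\Big[\delta_{jj'}+\frac{z_{j'}^2-\kappa}{z_jz_{j'}-\kappa}e_{j'}\Big]_{j,j'\in G'}.$$

**Lemma 5.1.** *Let the spectrum be nonresonant. Let $|t|\to\infty$ with $|t|^{-1}\le\epsilon\le|t|$, and with $\epsilon$ bounded if $G'\ne G$. Then, uniformly for $n=0,1$,*
$$\tau_n=\Pi\prod_j\chi_j^{n\ell_j}\Big[\Delta(\chi^ne)+O\Big(\frac{\log|t|}{|t|}(1+\epsilon)^{|G'|}\Big)\Big].$$
*Here $(\chi^ne)_j=\chi_j^ne_j$, and $\Pi(x,t)$ is real, continuous, nonzero and independent of $n$.*

*Proof.* In this region $x-v_Gt=O(\log|t|)$. For $j\notin G$ and $p\neq\ell_j$, the ratio $B_j(p)/B_j(\ell_j)$ is exponentially small. The ratio $B_j(p)/B_j(p-1)$ is $O(|t|^{-1})$ on $G\setminus G'$, and is comparable to $\epsilon|t|^{2(l-p)}$ on $G'$.

By (5.4), we may therefore keep only the terms with $l_j\in\{l-1,l\}$ on $G'$ and $l_j=\ell_j$ elsewhere. In these terms, use (5.3) and replace $-2i\partial_k\theta_j$ by $\eta_jt$ on $G$. The relative error is $O(|t|^{-1}\log|t|)$.

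Let $\Pi$ be the resulting term for $l_j=\ell_j$ and $n=0$. It is real by (5.1), and comparable in modulus to $\prod B_j(\ell_j)$. The ratios of the retained terms to $\Pi\prod\chi_j^{n\ell_j}$ are the terms of $\Delta(\chi^ne)$. ∎

## 6. Smooth and singular solutions

The next lemma does not assume (R1) or (R2). For $\kappa<0$ its hypothesis is the usual symmetry of the local focusing equation, where regularity is classical.

**Lemma 6.1.** *Consider RH problem 3.1 with real $r_-=\nu q_-$ and a spectrum invariant under $k\mapsto-k$ and $k\mapsto\bar k$. Assume (5.1), and assume $w(-k)=\nu w(k)$ near each nonreal eigenvalue. Let each real eigenvalue be simple with $\gamma_j>0$. Then $\tau_0$ has no real zero, and $q,r$ are bounded on $\mathbb R^2$.*

*Proof.* Suppose $\tau_0(x,t)\neq0$. For a row $(f,g)$ of $M$, put
$$F(z)=f(z)f(-z)+g(z)g(-z).$$
By (5.1), $M(-z)=\overline{M(\bar z)}$. Hence $F(z)=\overline{F(\bar z)}$, and $F=|f|^2+|g|^2$ on the real line. The function $F$ is even, with $F(\infty)=1$ and $F=q_-^2/z^2+O(1)$ at $0$. Its other poles lie among $z_j,\bar z_j$.

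Near $z_j$, conditions 2 and 3 give
$$F=\frac{iq_-}{z}\big[\nu f(z)g(z^\flat)-g(z)f(z^\flat)\big]=\frac{2\lambda^2}{z}\big[\nu w(k)-w(-k)\big]e^{-2i\theta}g(z)g(z^\flat)+O(1).$$
So $F$ is regular at $z_j$ if $k_j$ is nonreal, whatever the order $m_j$.

If $k_j$ is real, then $\nu=1$, $z_j^\flat=-\bar z_j$ and $w(k)-w(-k)=2\gamma_j/(k-k_j)+O(1)$. The residue of $F$ is $4\lambda_j\gamma_je^{-2i\theta_j}|g(z_j)|^2$, which has the form $id_j$ with $d_j\ge0$. For real $z$ we conclude that
$$|f|^2+|g|^2=1+\frac{q_-^2}{z^2}-\sum_{k_j\in\mathbb R}\frac{2d_j\operatorname{Im}z_j}{|z-z_j|^2}\le1+\frac{q_-^2}{z^2}.$$

The entries of $M$ lie in a fixed finite-dimensional space of rational functions, on which the supremum over $[1,2]$ is a norm. Hence $q$ and $r$ are uniformly bounded on $\{\tau_0\ne0\}$. By (3.1), $\tau_0$ cannot vanish. ∎

**Theorem 6.2.** *Let $q$ be a solution from Theorem 4.1, and consider the following conditions.*

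- **(S1)** *Every nonreal $k_j$ satisfies $m[\bar k_j]=m_j$ and $b[\bar k_j]=-b_j$.*
- **(S2)** *Every real $k_j$ is simple and has $\gamma_j>0$.*

*(a) If both hold, then $q$ is smooth and bounded on $\mathbb R^2$, and $|q_+|=|q_-|$.*

*(b) Let the spectrum be nonresonant, and let $m[-k_j]=m_j$ for every imaginary $k_j$. The latter assumption is automatic for $\sigma=1$. If (S1) or (S2) fails, then $q$ has real singularities at arbitrarily large $|t|$.*

*Proof.* Part (a) follows from (5.2) and Lemma 6.1, since (S1) makes the spectrum symmetric and gives $c_j=-\nu$ at nonreal eigenvalues.

For (b), note that $\Delta(0)=1$. By Lemma 5.1 it suffices to find a value of $e=e_j$ that is attained at arbitrarily large times and gives $\Delta<0$. Then $\tau_0(\cdot,t)$ changes sign.

The modulus of $e$ can be prescribed by choosing $x$. If $k_j\notin\mathbb R\cup i\mathbb R$, then $\operatorname{Re}\lambda_j\ne0$ and
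$$\theta_j=\lambda_j(x-v_Gt)-8|\lambda_j|^2(\operatorname{Re}\lambda_j)\,t.$$
At fixed $|e|$, the argument of $e$ is continuous and equals a nonzero multiple of $t$ plus $O(\log|t|)$. Every nonzero complex value is then attained at arbitrarily large times.

**Case 1: the spectrum is not symmetric.** By hypothesis, some $k_j\notin\mathbb R\cup i\mathbb R$ has $m_j>m[\bar k_j]$. Then $G'=\{k_j,-\bar k_j\}$ and
$$\Delta=1+2\operatorname{Re}e+\frac{4\kappa(\operatorname{Re}z_j)^2}{(|z_j|^2+\kappa)^2}|e|^2.$$
The last coefficient is less than $1$, so $\Delta<0$ at $e=-1$. In the remaining cases the spectrum is symmetric.

**Case 2: a nonreal $k_j$ has $b[\bar k_j]=b_j$.** Here $c_j=\nu$. If $k_j$ is imaginary, then $e$ is real and
$$\Delta=1+(1+\nu)e+k_j^2e^2/|\kappa|,$$
which is negative for large $|e|$.

Otherwise $G$ has four points. With $\rho=\sqrt\kappa$, we have
$$\frac{z'^2-\kappa}{zz'-\kappa}=\frac{\lambda'}{\lambda+\lambda'}\,(1,\ \rho/z)\binom{1}{z'/\rho},\qquad\binom1{z/\rho}(1,\ \rho/z)=I+\frac{k\sigma_1-i\lambda\sigma_2}{\rho}.$$
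On $G$, $\lambda$ takes only the values $\lambda^{(1)}=\lambda_j$ and $\lambda^{(2)}=-\bar\lambda_j$. Sylvester's determinant identity therefore gives
$$\Delta=\det\Big[\delta_{aa'}I+\frac{2\lambda^{(a')}}{\lambda^{(a)}+\lambda^{(a')}}V_{a'}\Big]_{a,a'=1,2}.$$
Here $V_1=e(I-i\lambda_j\sigma_2/\rho)$ if $\nu=1$, and $V_1=ek_j\sigma_1/\rho$ if $\nu=-1$. The matrix $V_2$ is obtained by replacing $(e,k_j,\lambda_j)$ with $(\bar e,-\bar k_j,-\bar\lambda_j)$.

Diagonalizing the Pauli matrix yields
$$\Delta=\prod_\pm\big(1+2\operatorname{Re}(h_\pm e)-\omega|h_\pm e|^2\big),\qquad\omega=(\operatorname{Re}\lambda_j/\mu_G)^2>0,$$
where $h_\pm=1\pm i\lambda_j/\rho$ for $\nu=1$ and $h_\pm=\pm k_j/\rho$ for $\nu=-1$. The numbers $h_\pm$ are nonzero and distinct. Each factor is positive inside a circle with center $1/(\omega h_\pm)$ and negative outside it. The two circles differ, so $\Delta$ takes negative values.

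**Case 3: a real $k_j\ne0$ violates (S2).** Here $c_j=1$, so $\gamma_j$ and $e$ are real. The function $\Delta=1+2e+k_j^2e^2/\kappa$ is negative at $e=-1$. It suffices to find $l$ for which $e<0$.

If $m_j\ge2$, the ratio of the amplitudes (5.5) for $l=2$ and $l=1$ is
$$-(m_j-1)\,\alpha_j(\eta_jt)^{-2}k_j^2/\kappa<0,$$
so one of them is negative.

If $m_j=1$, then $e$ has the sign of $\gamma_j$, because $\prod A_{jj'}^{\ell_{j'}}>0$. Indeed, conjugate eigenvalues contribute conjugate factors. Two real eigenvalues, at $z=\rho e^{i\phi}$ and $z'=\rho e^{i\phi'}$, give $A=\sin^2\frac{\phi-\phi'}2\big/\sin^2\frac{\phi+\phi'}2>0$.

**Case 4: $k_j=0$ violates (S2).** By (5.1) and (5.2), $m=m_j$ is odd and $\gamma_j$ is real. If $m=1$, then $\Delta=1+e$, and $e<0$ as in Case 3. So take $e=-2$.

Let $m=2p+1\ge3$, $x-v_Gt=O(\log|t|)$ and $E=e^{-2i\theta_j}$. Let $U_l$ be the term of $\tau_0$ with $l$ variables at $k=0$ and with the indices $\ell_{j'}$ at the other eigenvalues. All other terms are exponentially small relative to $U_0$, which is real and nonzero.

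Since $\theta$ is even in $k$, each power of $x$ or $t$ now comes with at least two powers of $k$. The coefficient of $k^2$ in $-2i\theta$ is $8\rho t+O(\log|t|)$. The computation in Section 5.2 gives
$$\frac{U_l}{U_0}=O\big(|t|^{l(m-l)/2}E^l\big),\qquad\frac{U_2}{U_0}\sim\alpha_j\Big(\gamma_j\prod_{j'\ne j}A_{jj'}^{\ell_{j'}}\Big)^2\frac{(8\rho t)^{m-2}}{p!\,(p-1)!}E^2.$$

At $E=|t|^{2-m/2}$ the exponents of $|t|$ are $l(4-l)/2$, so $U_2$ dominates. Since $m-2$ is odd and $\alpha_j>0$, we get $\tau_0/U_0<0$ as $t\to-\infty$. At $E=|t|^{-m}$ we get $\tau_0/U_0\to1$. Hence $\tau_0$ changes sign. ∎

**Corollary 6.3.** *(a) Let $\sigma=1$. A nonresonant admissible spectrum carries a smooth solution exactly when it is symmetric and its real eigenvalues are simple. It then carries exactly $2^g$ smooth solutions, where $g$ is the number of nonreal groups.*

*(b) Let $\sigma=\pm1$ and $|q_+|=|q_-|$. No solution with spectrum $\{z_0,-\bar z_0\}$ of order at least two is smooth.*

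*Proof.* In (a), (S1) leaves one free sign for each nonreal group, and (S2) fixes the sign of each real group. In (b), (R1) gives $|z_0|^2=|\kappa|$. This circle meets $D^+$ only if $\kappa>0$, and then $k(z_0)$ is real. Hence Theorem 6.2(b) applies and (S2) fails. ∎

For $\kappa<0$, the same method also settles spectra with no opposite pairs at all.

**Proposition 6.4.** *Let $\kappa<0$, let the spectrum be nonresonant, and let $m[-k_j]=0$ for all $j$. Then $q$ is smooth if and only if all eigenvalues are imaginary and simple, with $\gamma_j>0$.*

*Proof.* The computation in Case 1 excludes nonimaginary eigenvalues. For an imaginary spectrum, $A_{jj'}>0$ and $\Delta=1+e$ with $e$ real, so smoothness requires every amplitude to be positive.

Since $\alpha_j<0$ and $\eta_j^2<0$, the amplitudes for $l=1$ and $l=2$ have opposite signs. Hence $m_j=1$, and then $\gamma_j>0$. Conversely, these conditions make every term of $\tau_0$ positive. ∎

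## 7. Long-time behavior

Assume (S1) and (S2), so that all members of a group $G$ have one order $m_G$. With the amplitudes (5.5), define the elementary waves
$$W_{G,l}=\frac{\Delta(\chi e)}{\Delta(e)},\qquad1\le l\le m_G.$$
Such a wave is a kink if $G=\{0\}$ and a dark soliton if $G$ is a real pair. It is a pulse if $G$ is an imaginary pair, and a breather if $G$ has four points.

**Theorem 7.1.** *Assume (S1), (S2) and nonresonance. As $t\to\pm\infty$,*
$$\sup_{x\in\mathbb R}\Big|q(x,t)-q_-\prod_G\prod_{l=1}^{m_G}W_{G,l}(x,t)\Big|=O\Big(\frac{\log|t|}{|t|}\Big).$$
*The wave $W_{G,l}$ is located at*
$$x=v_Gt+\frac{2l-m_G-1}{2\mu_G}\log|t|+O(1).$$

*Proof.* The number $\Delta(e)$ equals $\tau_0(0,0)$ for simple poles on $G$ with $w=e_j/(k-k_j)$. These data satisfy Lemma 6.1. For real groups, the required inequality $e_j>0$ follows as in Case 3.

So $\Delta$ has no zero on the closed cone of admissible amplitudes. Its top term has modulus $\mathrm{const}\cdot|e_j|^{|G|}$. By compactness,
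$$|\Delta(e)|\ge c\,(1+\epsilon)^{|G|}\quad\text{for some }c>0.$$
Consequently $W_{G,l}$ is bounded. It equals $1+O(\epsilon)$ for small $\epsilon$, and $\prod_{j\in G}\chi_j+O(1/\epsilon)$ for large $\epsilon$.

In the window $|t|^{-1}\le\epsilon_{G,l}\le|t|$, Lemma 5.1 now gives
$$q=q_-\prod_j\chi_j^{\ell_j}\,W_{G,l}+O(|t|^{-1}\log|t|).$$
Since $\epsilon_{G,l+1}=\epsilon_{G,l}/t^2$, the product of all the other waves is $\prod\chi_j^{\ell_j}+O(|t|^{-1})$ there.

Outside all windows, each group has $\epsilon_{G,1}<|t|^{-1}$ or $\epsilon_{G,m_G}>|t|$. Choose $l_j=0$ or $l_j=m_j$ accordingly. For this term (5.3) is exact and nonzero. By (5.4), every other term is smaller by a factor $O(|t|^{-1})$. When $|x|>(1+\max|v_G|)|t|$, that factor is exponentially small in $|x|$. Thus $q$ and its approximation both equal $q_-\prod\chi_j^{l_j}+O(|t|^{-1})$.

The location of each wave follows by setting $\epsilon_{G,l}=1$. ∎

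**Example 1: defocusing case.** Let $\sigma=1$ and $q_+=q_-$. Take one group of four eigenvalues of order $m$. Exactly two of the four solutions are smooth. Each splits into $m$ breathers, and neighbors are separated by $\mu_G^{-1}\log|t|+O(1)$.

**Example 2: focusing case.** Let $\sigma=-1$ and $q_\pm=\mp1$. Take a simple eigenvalue $k=0$ and eigenvalues $\pm i\beta$, $\beta>0$, of order $m$. Evaluating $s'(i)$ shows that the constant $\gamma$ at $k=0$ has the sign of $(-1)^mb[0]$. So exactly two of the eight solutions are smooth, namely those with $b[0]=(-1)^m$ and $b[-i\beta]=-b[i\beta]$.

With $\mu=\sqrt{1+\beta^2}$, the waves are
$$W_{\{0\},1}=\frac{1-e}{1+e},\qquad W_{\{\pm i\beta\},l}=1+\frac{4\mu\beta e}{1+\beta^2e^2}.$$
The solution resolves into a kink of velocity $-2$ and $m$ pulses of velocity $4\beta^2-2$. The pulses have height $2\mu$ and, by (5.5), alternate in sign.

## 8. Conclusion

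We have classified the real reflectionless solutions of (1.1) and (1.2) with poles of arbitrary order. Conditions (S1) and (S2) guarantee global smoothness and boundedness, with no restriction on the velocities. For nonresonant spectra they describe all smooth reflectionless solutions of the defocusing equation, and Theorem 7.1 gives their uniform asymptotics.

Two regularity questions remain open. We have not proved necessity when different groups share a velocity. In the focusing case, spectra with unpaired imaginary eigenvalues are classified by Theorem 4.1, but their regularity is characterized only in the setting of Proposition 6.4.
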